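\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The $K$-homology of lattices as a Hecke module]{The $K$-homology of lattices as a Hecke module:\\ the optimal range of primes}
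\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free lattice in a semisimple Lie group whose symmetric space $X$ has dimension $n$. Mesland and \c{S}eng\"un defined Hecke operators on the $K$-homology of $C^*_r(\Gamma)$, $C_0(\Gamma\backslash X)$ and $C(\partial X)\rtimes_r\Gamma$. For Bianchi groups they identified one parity of these groups with integral cohomology. We extend this identification to the $\gamma$-parts for every $\Gamma$ and both parities $i$, after inverting the primes $p\leq (n+1-i)/2$. This set of primes is optimal for every $n$ and $i$. At each of them there is a closed arithmetic hyperbolic $n$-manifold for which the operators do not even satisfy the relations of the Hecke ring. At all primes the relations hold up to nilpotents, and every mod $p$ system of Hecke eigenvalues in the $\gamma$-parts occurs in cohomology.
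\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors, and let $K$ be a maximal compact subgroup. Put $X=G/K$ and $n=\dim X$, and let $\partial X$ be the geodesic boundary. Let $\Gamma\subset G$ be a torsion-free lattice and $M=\Gamma\backslash X$. Each element $g$ of the commensurator $C_G(\Gamma)$ gives a Hecke operator $T_g$ on the cohomology of $\Gamma$. For arithmetic groups, the eigenvalues of these operators on complex cohomology come from automorphic forms \cite{Fr}. Their eigenvalues on mod $p$ cohomology come, in many cases, from Galois representations \cite{Sc}.

Mesland and \c{S}eng\"un \cite{MS1} defined Hecke operators on the $K$-groups of the algebras
\[C^*_r(\Gamma),\qquad C_0(M),\qquad C(\partial X)\rtimes_r\Gamma .\]
For torsion-free subgroups of finite index in a Bianchi group, their main results identify $K^1(C^*_r(\Gamma))$ and $K^0(C_0(M))$ with $H^1(\Gamma,\Z)$, and $K^1(C(\partial X)\rtimes\Gamma)$ with two copies of it, as Hecke modules. They also treat subgroups of the modular group. They ask how $K$-homology compares with cohomology for other groups, and whether its torsion eigenclasses have Galois representations. In \cite{MS2} they prove that the rational Chern character of an arithmetic manifold is Hecke equivariant, and they give a further integral comparison for Bianchi manifolds. Hecke operators for Bianchi groups with torsion are studied in \cite{MPV}.

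We determine, in every dimension, exactly which primes must be inverted for such a comparison to hold for all lattices. The Bianchi case of \cite{MS1} lies on the boundary of the resulting range.

\subsection*{Description of results and plan of the paper}
Write $H^{[i]}$ for the sum of the cohomology groups of degree congruent to $i$ modulo $2$, and $SM$ for the unit tangent bundle of $M$. By $\rk G$ we mean the dimension of a Cartan subgroup. The image of Kasparov's idempotent $\gamma$ on a $K$-homology group is denoted $\gamma K^i$. This is the whole group when $X$ is a product of real and complex hyperbolic spaces. For the boundary algebra it is the whole group whenever $X$ has rank one. Sections \ref{sec:chern}--\ref{sec:gysin} prove the following.

\begin{thmA}
Let $i\in\{0,1\}$ and $R=R_{n,i}:=\Z[\,1/p : p \text{ prime},\ 2p\leq n+1-i\,]$. For every torsion-free lattice $\Gamma\subset G$ there are Hecke equivariant isomorphisms
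\begin{gather*}
\gamma K^i(C^*_r(\Gamma))\otimes R\ \simeq\ H^{[i]}(\Gamma,R)\ \simeq\ K^{i+n}(C_0(M))\otimes R,\\
\gamma K^i(C(\partial X)\rtimes_r\Gamma)\otimes R\ \simeq\
\begin{cases}
H^{[i]}(\Gamma,R)\oplus H^{[i+n+1]}(\Gamma,R)&\text{if }\rk G>\rk K,\\
H^{[i+1]}(SM,R)&\text{if }\rk G=\rk K.
\end{cases}
\end{gather*}
\end{thmA}

Since $R_{3,1}=\Z$, this contains the three isomorphisms of \cite{MS1} quoted above. We work with $KK$-classes, and do not construct unbounded representatives as is done there.

On cohomology the $T_g$ satisfy the multiplication rules of Shimura's double coset ring, which we call the \emph{Hecke relations}. A group on which one of these relations fails cannot be Hecke equivariantly isomorphic to a cohomology group. In Sections \ref{sec:bock} and \ref{sec:fail} we show in this way that no prime can be removed from $R_{n,i}$, and that $\Gamma$ must be torsion-free.

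\begin{thmB}
\leavevmode
\begin{enumerate}
\item Let $p$ be a prime with $2p\leq n+1-i$. There is a torsion-free cocompact arithmetic lattice $\Gamma\subset SO_0(n,1)$ such that a Hecke relation fails on each of
\[K^i(C^*_r(\Gamma))_{(p)},\qquad K^{i+n}(C_0(M))_{(p)},\qquad K^i(C(\partial X)\rtimes_r\Gamma)_{(p)} .\]
\item Every Bianchi group has a torsion-free subgroup of finite index for which the same failure occurs with $p=2$ and $i=0$.
\item If $n=2m$ and $p\leq m$, a Hecke relation fails on $K^0(C^*_r(\Gamma))_{(p)}$ for some torsion-free congruence lattice $\Gamma\subset PU(m,1)$.
\item If $\Gamma\subset G$ is any arithmetic lattice with torsion, a Hecke relation fails on $\gamma K^0(C^*_r(\Gamma))\otimes\Q$.
\end{enumerate}
\end{thmB}

Theorem B contradicts the assertion of \cite[Section 4]{MS2} that the classes $[T_g]$ define a homomorphism from the Hecke ring to $KK$-theory. Proposition \ref{prop:product} gives the correct product formula, in which Shimura's multiplicities are replaced by permutation representations. What survives at all primes is proved in Section \ref{sec:eigen}.

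\begin{thmC}
Let $\Gamma$ be a torsion-free lattice, and let $\cK$ be the $\gamma$-part of the $K$-homology of one of the three algebras. The ideal of Hecke relations acts nilpotently on $\cK$. Let $p$ be any prime, and fix a family of Hecke operators that commute on $H^*(\Gamma,\Z)$. Every system of eigenvalues of this family in $\cK\otimes\overline{\F}_p$ or in $\cK[p]\otimes\overline{\F}_p$ occurs in $H^*(\Gamma,\overline{\F}_p)$.
\end{thmC}

So mod $p$ eigenclasses in $\cK$ have Galois representations whenever the cohomological ones do, for instance in the cases covered by \cite{Sc}. For the $\gamma$-parts this is the expectation voiced in Question 2 of \cite{MS1}. The converse of Theorem C is false if isometries permuting the factors of $X$ are admitted as Hecke operators (Proposition \ref{prop:smith}).

Theorem A rests on Kasparov's duality theorems \cite{Ka88} and Adams' splitting of $p$-local $K$-theory \cite{Ad}. The Gysin sequence and its Euler class are due to Emerson and Meyer \cite{EM}. Behrens and Lawson \cite[Chapter 11]{BL} point out, for topological automorphic forms, that the Hecke relations depend on transfer after restriction being multiplication by the index. The main work in Theorem B is to construct closed hyperbolic $(2r+1)$-manifolds carrying a nonzero product of $r$ Bocksteins of degree one classes. Our construction is an inductive, higher-dimensional version of the $2$-complexes with which Sun \cite{Su} produced torsion in covers of hyperbolic $3$-manifolds. It uses subgroup separability in the manner of \cite{LR,KRS}. Proposition \ref{prop:smith} uses an idea of J.~Smith \cite[Appendix C]{Ra}.

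\subsection*{Questions}
\begin{enumerate}
\item Does the converse of Theorem C hold at small primes for congruence subgroups and unramified Hecke operators?
\item When $\gamma\neq1$, what are the Hecke eigenvalues on $(1-\gamma)K^*(C^*_r(\Gamma))$? Our methods say nothing about this summand.
\end{enumerate}

\section{Prelude: the Chern character at a prime}\label{sec:chern}

For a space $Y$ of finite homotopy type, $K^*(Y)$ denotes representable $K$-theory. The manifold $M$ is oriented and has finite topological type \cite{BGS}. For $g\in C_G(\Gamma)$ put $\Gamma_g=\Gamma\cap g\Gamma g^{-1}$ and $M_g=\Gamma_g\backslash X$. The maps $x\mapsto x$ and $x\mapsto g^{-1}x$ induce finite coverings $\pi_g,\tau_g:M_g\to M$. On any cohomology theory we set $T_g=\pi_{g!}\tau_g^*$, and we do the same for $SM$. The transfer $\pi_{g!}$ comes from a stable map, and in $K$-theory it is the direct image of bundles \cite{KP}. Thus $T_g$ commutes with the Chern character and acts on Atiyah--Hirzebruch spectral sequences.

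Fix a prime $p$. Adams \cite[Lecture 4]{Ad} constructs a cohomology theory $L$, with coefficients $\Z_{(p)}$ in the degrees divisible by $2p-2$ and zero elsewhere, and a stable splitting
\[K^i(Y)_{(p)}=\bigoplus_{0\leq j\leq 2p-3,\ j\equiv i\ (2)}L^j(Y).\]
The spectral sequence for $L^j(Y)$ involves the groups $H^s(Y,\Z_{(p)})$ with $s\equiv j$ modulo $2p-2$. The Chern character of $L^j(Y)$ lies in the same degrees. Differentials raise the degree by at least $2p-1$, and they vanish on $H^0$.

\begin{proposition}\label{prop:local}
Suppose that $n\leq 2p-2+i$. There is a Hecke equivariant isomorphism $K^i(M)_{(p)}\to H^{[i]}(M,\Z_{(p)})$ whose rationalization is $\ch$. If $\rk G=\rk K$, the same holds for $SM$ in both parities.
\end{proposition}

\begin{proof}
Take coefficients in $\Z_{(p)}$. Since $n\leq2p-1$, the spectral sequence of $M$ degenerates. For $j\equiv i$ we get Hecke equivariant exact sequences
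\[0\to H^{j+2p-2}(M)\to L^j(M)\to H^j(M)\to0 .\]
If the first term vanishes, the last map is the required isomorphism. Otherwise $j=i$ and $n=2p-2+i$. Then the outer terms $H^n(M)$ and $H^i(M)$ are torsion-free, so $\ch$ is injective on $L^i(M)$. Each integral class $c$ of degree $i$ is the Chern character of an element of $K^i(M)$: take a trivial bundle if $i=0$, and pull back a generator of $K^1(S^1)$ if $i=1$. The $L^i$-component of this element also has Chern character $c$. Hence $\ch$ maps $L^i(M)$ isomorphically onto $H^i(M)\oplus H^n(M)$.

Now let $\rk G=\rk K$. Then $n$ is even, so $n\leq2p-2$, and the above applies to both parities. By the Gysin sequence, $H^s(M)\to H^s(SM)$ is an isomorphism for $s\leq n-2$. If $M$ is closed it is also an isomorphism for $s=n-1$, because $\chi(M)\neq0$ by Hirzebruch proportionality.

As $\dim SM=2n-1$, a nonzero differential for $SM$ must start in degree at most $n-2$. Classes of these degrees come from $M$, so the spectral sequence degenerates. We obtain
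\[0\to H^{j+2p-2}(SM)\to L^j(SM)\to H^j(SM)\to0 .\]
If the first term is nonzero, then either $j\leq n-2$, or $j=n-1$ and $M$ is closed. In both cases $H^j(SM)=H^j(M)$. The composite $H^j(M)\to L^j(M)\to L^j(SM)$ is then a Hecke equivariant section, and it is compatible with $\ch$.
\end{proof}

\begin{corollary}\label{cor:global}
For $R=R_{n,i}$ there is a Hecke equivariant isomorphism $K^i(M)\otimes R\simeq H^{[i]}(M,R)$. If $\rk G=\rk K$, the same holds for $SM$ in both parities.
\end{corollary}

\begin{proof}
The primes not inverted in $R$ are those with $n\leq2p-2+i$. A finitely generated $R$-module $A$ equals the module of families $(a_p)\in\prod_pA_{(p)}$ whose members have the same image in $A\otimes\Q$, as one checks on cyclic modules. The isomorphisms of Proposition \ref{prop:local} all have the same rationalization, so they glue.
\end{proof}

The next lemma describes what goes wrong just outside this range. We write $\beta$ for the Bockstein on mod $p$ cohomology.

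\begin{lemma}\label{lem:rho}
Let $Y$ be connected, let $x\in H^1(Y,\F_p)$, and let $\rho\in K^0(Y)$ be the flat bundle associated with $x$ and the regular representation of $\Z/p$.
\begin{enumerate}
\item If $(\beta x)^{p-1}\neq0$, multiplication by $\rho-p$ is nonzero on $K^0(Y)_{(p)}$.
\item If $y(\beta x)^{p-1}\neq0$ for some $y\in H^1(Y,\Z)$, it is nonzero on $K^1(Y)_{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1+\xi$ be the flat line bundle defined by $x$. Its Chern class $c_1$ reduces to $\pm\beta x$, and $\xi$ is nilpotent. The relation $(1+\xi)^p=1$ shows that $p\xi$ is a multiple of $\xi^p$. Therefore
\[\rho-p=\sum_{j=2}^{p}\binom pj\xi^{j-1}\in\xi^{p-1}+\xi^p\,\Z[\xi].\]
So $\rho-p$ is represented in the spectral sequence by $c_1^{p-1}\in H^{2p-2}(Y,\Z_{(p)})$. Its product with the $K^1$-class of $y$ is represented by $yc_1^{p-1}\in H^{2p-1}(Y,\Z_{(p)})$. No nonzero differential ends in these two degrees.
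\end{proof}

\section{Hecke operators and Kasparov duality}\label{sec:hecke}

\subsection{The product formula}
In this subsection $\Gamma$ may have torsion. For a separable $G$-$C^*$-algebra $B$ put $K^i_\Gamma(B)=KK_i^\Gamma(B,\C)$. This is the $K$-homology of the full crossed product. An element $u\in G$ transports a $\Gamma$-equivariant Fredholm module $a$ to a $u\Gamma u^{-1}$-equivariant one, denoted $u_*a$. For $g\in C_G(\Gamma)$ we set
\[T_ga=\Ind_{\Gamma_g}^\Gamma\Res(g_*a)=\bigoplus_{u\Gamma\subset\Gamma g\Gamma}u_*a .\]
The same formula applies to $K^i(B\rtimes_r\Gamma)$. Up to the convention $g\leftrightarrow g^{-1}$, this is the Kasparov product with the bimodule of \cite[Section 2.2]{MS1}. If $B=C_0(Y)$ and $\Gamma$ acts freely and properly on $Y$, it is the operator on $K^i(C_0(\Gamma\backslash Y))$ given by the two coverings $\Gamma_g\backslash Y\to\Gamma\backslash Y$ \cite[Section 3.4]{MS1}.

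Frobenius reciprocity gives $\Ind(\Res b\otimes a)=b\otimes\Ind a$. Hence the product with any class $b\in KK^G(B',B)$ is Hecke equivariant, for full and for reduced crossed products.

For $g,h,f\in C_G(\Gamma)$ consider the finite $\Gamma_f$-set
\[S_f=\{u\Gamma\subset\Gamma g\Gamma:\ u^{-1}f\in\Gamma h\Gamma\}.\]
The Hecke relations \cite[Chapter 3]{Sh} are
\begin{equation}\label{eq:hecke}
T_gT_h=\sum_{\Gamma f\Gamma}|S_f|\,T_f .
\end{equation}
They hold on the cohomology of $M$ and of $SM$ with any constant coefficients. Let $[S_f]$ denote the permutation representation of $\Gamma_f$ on $S_f$.

\begin{proposition}\label{prop:product}
For $a\in K^i_\Gamma(B)$ we have
\[T_gT_ha=\sum_{\Gamma f\Gamma}\Ind_{\Gamma_f}^\Gamma\big([S_f]\cdot\Res(f_*a)\big).\]
\end{proposition}

\begin{proof}
The operator $T_gT_h$ is induction along the $\Gamma$-biset $\Gamma g\Gamma\times_\Gamma\Gamma h\Gamma$. The map $[u,v]\mapsto(u\Gamma,uv)$ identifies this biset with the set of pairs $(u\Gamma,f)$ such that $u\Gamma\in S_f$. The left action is diagonal, and the right action is on $f$. The summands of $T_gT_ha$ belonging to a fixed coset $f\Gamma$ therefore form the $\Gamma_f$-equivariant module $[S_f]\otimes f_*a$. Summing over the $\Gamma$-orbit of $f\Gamma$ induces this module to $\Gamma$.
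\end{proof}

\subsection{Passage to topological $K$-theory}
Put $\cP=C_0(TX)$. Kasparov \cite{Ka88} constructs classes $\alpha\in KK^G(\cP,\C)$ and $\eta\in KK^G(\C,\cP)$ with $\alpha\otimes\eta=1_{\cP}$, and defines $\gamma=\eta\otimes\alpha$. The full and reduced crossed products of $B\otimes\cP$ agree. So we have isomorphisms of Hecke modules
\[\cK^i(B):=\gamma K^i(B\rtimes_r\Gamma)\simeq K^i_\Gamma(B\otimes\cP)\simeq\gamma K^i_\Gamma(B).\]

One has $\gamma=1$ for products of real and complex hyperbolic spaces \cite{Ka84,JK}. Moreover $\gamma$ restricts to $1$ on closed, almost connected, amenable subgroups $Q$ \cite{Ka88}, so it acts as the identity on $C_0(G/Q)$. This applies to $X$, giving $\cK^i(C_0(X))=K^i(C_0(M))$. It also applies to $\partial X$ in rank one.

\begin{proposition}\label{prop:dual}
There is a Hecke equivariant isomorphism $\cK^i(\C)\simeq K^i(M)$. After inverting $2$ there are Hecke equivariant isomorphisms
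\begin{equation}\label{eq:dual}
K^{i+n}(C_0(M))\simeq K^i(M),\qquad \cK^i(C(\partial X))\simeq K^{i+n-1}(SM).
\end{equation}
If $n=2$, there is no need to invert $2$. If $M$ is spin, isomorphisms \eqref{eq:dual} exist integrally, but they need not be Hecke equivariant; the first one is equivariant when $(n,i)=(3,1)$. All these isomorphisms take multiplication by a finite-dimensional unitary representation of $\Gamma$ to multiplication by the associated flat bundle.
\end{proposition}

\begin{proof}
The three groups are the $K$-homology groups of $C_0(N)$, where $N$ is $TM$, $M$ or $\Gamma\backslash(\partial X\times TX)$ respectively. Since $\partial X\times X$ is $G$-equivariantly homeomorphic to $SX$, the last space is the total space of the pullback of $TM$ to $SM$. It has dimension $3n-1$.

If $N$ is spin$^c$, twisting the Dirac operator gives the Poincar\'e duality isomorphism
\[K^*(N)\to K^{*+\dim N}(C_0(N))\]
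of \cite{Ka88}. If $N$ is only oriented, twisting the signature operator gives an isomorphism after inverting $2$, because its symbol is locally a power of $2$ times a Thom class; see \cite{RW}. The statement about flat bundles follows from this description.

Let $\pi$ be a finite covering that respects the chosen structure. The lift of the operator twisted by $E$ is the operator twisted by $\pi^*E$. The push-forward of the operator twisted by $E'$ is the operator twisted by $\pi_!E'$. Odd classes are handled by taking the product with a circle. So duality is Hecke equivariant whenever the structure is $G$-invariant on the covering space $TX$, $X$ or $\partial X\times TX$. This holds for the almost complex structure of $TX$ and for all the orientations. When $n=2$ it also holds for the stably complex structures coming from that of $X$.

In each case $TN$ is stably a sum of pullbacks of $TM$, so $N$ is spin if $M$ is. Finally let $(n,i)=(3,1)$. The two pullbacks to $M_g$ of a spin structure on $M$ differ by a real line bundle, with complexification $\mathcal L$ say. The Hecke operator on $K^0(C_0(M))$ corresponds to $a\mapsto\pi_{g!}(\mathcal L\cdot\tau_g^*a)$ on $K^1(M)$. This equals $T_g$, because $\ch\mathcal L=1$ and $K^1(M)\simeq H^1(M,\Z)\oplus H^3(M,\Z)$ is torsion-free.
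\end{proof}

\section{Splitting the Gysin sequence}\label{sec:gysin}

Let $\overline X=X\cup\partial X$. The space $\overline X\times TX$ is a $G$-equivariant disc bundle over $TX$, so the inclusion $\cP\to C(\overline X)\otimes\cP$ is a $G$-homotopy equivalence. Apply $K$-homology to the pair $\Gamma\backslash(\overline X\times TX,\ \partial X\times TX)$. The Hecke correspondences are finite coverings of pairs, so we obtain a Hecke equivariant exact sequence
\begin{equation}\label{eq:gysin}
\cdots\to K^{i+1}(C_0(M))\to\cK^i(C(\partial X))\xrightarrow{\ \iota^*\ }\cK^i(\C)\to K^i(C_0(M))\to\cdots,
\end{equation}
where $\iota:\C\to C(\partial X)$ is the unit.

\begin{proposition}\label{prop:split}
If $\rk G>\rk K$, then $\iota^*$ has a Hecke equivariant section. Consequently
\[\cK^i(C(\partial X))\simeq\cK^i(\C)\oplus K^{i+1}(C_0(M))\]
as integral Hecke modules.
\end{proposition}

\begin{proof}
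Let $\mathfrak p$ be the tangent space of $X$ at the point fixed by $K$. As a $K$-space, $\partial X$ is the unit sphere of $\mathfrak p$. In the exact sequence
\[KK^K(C(\partial X),\C)\to KK^K(\C,\C)\to KK^K(C_0(\mathfrak p),\C),\]
the element $1$ maps to the class of evaluation at $0$.

By the hypothesis on ranks, a maximal torus $T\subset K$ fixes a nonzero vector $v\in\mathfrak p$. Evaluation at $tv$, for $t\in[0,\infty]$, is a $T$-equivariant homotopy from evaluation at $0$ to the zero map. Restriction from $KK^K$ to $KK^T$ is injective. Indeed, $KK^T(A,B)=KK^K(A,B\otimes C(K/T))$, and the Dolbeault operator of $K/T$ has equivariant index $1$ (Atiyah's argument \cite{At}). So the image of $1$ vanishes, and there is $\sigma\in KK^K(C(\partial X),\C)$ with $[\iota]\otimes\sigma=1$.

Tensor $\sigma$ with $C_0(\mathfrak p)$ and induce from $K$ to $G$. This gives a class in $KK^G(C(\partial X)\otimes\cP,\cP)$ whose product with $[\iota\otimes1_\cP]$ is $1_\cP$. Multiplication by this class is the required section.
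\end{proof}

\begin{proof}[Proof of Theorem A]
We have $1/2\in R_{n,i}$ unless $n=2$ or $(n,i)=(3,1)$, and an oriented $3$-manifold is spin. So Proposition \ref{prop:dual} and Corollary \ref{cor:global} give the first two isomorphisms. If $\rk G=\rk K$, then $n$ is even, and they give the third as well.

If $\rk G>\rk K$, apply the first two isomorphisms to the summands in Proposition \ref{prop:split}. The second summand involves the parity $i'\equiv i+n+1$. Here $R_{n,i'}=R_{n,i}$, because $i'=i$ for odd $n$ and $R_{n,0}=R_{n,1}$ for even $n$.
\end{proof}

\section{Bocksteins on closed hyperbolic manifolds}\label{sec:bock}

\subsection{Extending classes to finite covers}
Fix a prime $p$. Choose a totally real field $E\neq\Q$ containing $\cos(2\pi/p)$ and $\sin(2\pi/p)$. Choose a positive element $a\in E$ whose other conjugates are all negative. Let $G_m\simeq SO_0(m,1)$ be the identity component of the real orthogonal group of $-at_0^2+t_1^2+\dots+t_m^2$. We have inclusions $G_m\subset G_{m+1}$ and $\h^m\subset\h^{m+1}$.

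A \emph{standard lattice} in $G_m$ is a subgroup of finite index in the stabilizer of an $\mathcal O_E$-lattice of $E^{m+1}$. Standard lattices are cocompact, and each one is contained in a standard lattice of $G_{m+1}$.

\begin{lemma}\label{lem:extend}
Let $\Lambda\subset G_m$ be a standard lattice with $m\geq2$, and let $\Delta\subset\Lambda$ be torsion-free and convex cocompact. Let $V$ run through the subgroups of finite index in $\Lambda$ that contain $\Delta$. Then:
\begin{enumerate}
\item $\bigcap V=\Delta$;
\item every homomorphism from $\Delta$ to a finite group extends to some $V$;
\item $\varinjlim H^*(V,\F_p)=H^*(\Delta,\F_p)$;
\item some $V$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperbolic group $\Lambda$ is virtually compact special \cite{BHW,HW12}. So its quasiconvex subgroups are separable and virtually compact special \cite[Section 7]{HW08}. Virtually compact special groups are good, meaning that their cohomology with finite coefficients is that of their profinite completions \cite[Proposition 3.8]{MZ}.

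Separability of $\Delta$ is (1). Separability of its finite index subgroups says that the closure of $\Delta$ in $\widehat\Lambda$ is $\widehat\Delta$. A continuous homomorphism from a closed subgroup to a finite group extends to an open subgroup containing it. The cohomology of a closed subgroup is the direct limit of that of the open subgroups containing it. This gives (2) and (3).

Since $\Delta$ is good and has finite cohomological dimension, $\widehat\Delta$ is torsion-free. The group $\Lambda$ has finitely many conjugacy classes of nontrivial torsion elements. Their $\widehat\Lambda$-conjugates form a compact set disjoint from $\widehat\Delta$, and hence from some open subgroup containing $\widehat\Delta$. This gives (4).
\end{proof}

Finitely many conditions of these types can be met at once by intersecting the subgroups $V$.

\subsection{The inductive construction}

\begin{proposition}\label{prop:book}
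For every $r\geq1$ there are a standard lattice $\Lambda\subset G_{2r+1}$, a torsion-free convex cocompact subgroup $\Delta\subset\Lambda$ of cohomological dimension at most $2r$, and classes $x_1,\dots,x_r\in H^1(\Delta,\F_p)$ such that $\beta x_1\cdots\beta x_r\neq0$.
\end{proposition}

\begin{proof}
We argue by induction on $r$. Put $m=2r-1$. The group $\Delta$ will be the fundamental group of a complex in which $p$ totally geodesic pages meet along each binding.

\emph{Step 1: the binding.} There are a torsion-free standard lattice $\Gamma_Z\subset G_m$, with quotient manifold $Z$, and classes $z,x_1,\dots,x_{r-1}\in H^1(Z,\F_p)$ such that
\begin{equation}\label{eq:binding}
\langle z\,\omega,[Z]\rangle\neq0,\qquad\text{where }\omega=\beta x_1\cdots\beta x_{r-1}.
\end{equation}
For $r=1$, the manifold $Z$ is a circle and $\omega=1$. For $r>1$, extend the classes from the case $r-1$ by Lemma \ref{lem:extend}, and obtain $z$ from Poincar\'e duality.

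Let $\Sigma=\ker z$, and let $\widetilde Z=\Sigma\backslash\h^m$ be the corresponding $p$-fold cover of $Z$. Let $\theta\in G_{m+2}$ be the rotation by $2\pi/p$ in the last two coordinates, and put
\[A=\{\delta\,\theta^{z(\delta)}:\delta\in\Gamma_Z\}\simeq\Gamma_Z .\]
The rotation $\theta$ has finite order and entries in $E$, so it preserves an $\mathcal O_E$-lattice of $E^2$. Hence $A$ lies in a standard lattice $\Lambda\subset G_{m+2}$. The group $\Lambda\cap G_{m+1}$ is a standard lattice containing $\Sigma$.

\emph{Step 2: the page.} Consider piecewise geodesics in hyperbolic space whose angles are at least $2\pi/p$, and whose segments other than the first and last have length at least $D$. Fix $D$ so large that all such paths are quasi-geodesics with uniform constants.

Since $\Sigma$ acts cocompactly on $\h^m$, only finitely many double cosets $\Sigma v\Sigma$ in $\Lambda\cap G_{m+1}$ satisfy $d(v\h^m,\h^m)\leq D$. By Lemma \ref{lem:extend} there is a torsion-free subgroup $V\supset\Sigma$ of finite index in $\Lambda\cap G_{m+1}$ such that
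\begin{itemize}
\item $d(v\h^m,\h^m)>D$ for all $v\in V\setminus\Sigma$;
\item the classes $x_1|_\Sigma,\dots,x_{r-1}|_\Sigma$ extend to $V$.
\end{itemize}
Then $\widetilde Z$ is an embedded two-sided hypersurface of $V\backslash\h^{m+1}$. Cut along it, and let $W$ be a component of the result. The boundary of $W$ consists of one or two copies of $\widetilde Z$. We treat the case of two copies; in the other case, omit everything that refers to the second.

The universal cover $\widetilde W$ is a convex subset of $\h^{m+1}$. Its boundary hyperplanes are $V$-translates of $\h^m$, at mutual distance greater than $D$. We may take $\h^m$ to cover the first boundary component of $W$, and $v_2\h^m$ to cover the second, for some $v_2\in V$.

\emph{Step 3: the classes.} Form a complex $Y$ by attaching the boundary components of $W$ to disjoint copies $Z_1,Z_2$ of $Z$, using the covering $\widetilde Z\to Z$. This is a graph of aspherical spaces with injective edge maps. So $Y$ is aspherical of dimension $2r$, and $\pi_1Y$ is torsion-free.

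For $j<r$, the classes $x_j$ on $W$, $Z_1$ and $Z_2$ agree on $\partial W$, so they extend to $Y$. Since $z$ vanishes on $\widetilde Z$, there is also a class $x_r\in H^1(Y,\F_p)$ that equals $z$ on $Z_1$ and vanishes on $W$ and $Z_2$. As an integral chain, $W$ has boundary $\pm p\,(Z_1-Z_2)$. So it is a mod $p$ cycle with Bockstein $\pm([Z_1]-[Z_2])$. Using $\beta\omega=0$ and \eqref{eq:binding}, we find
\[\langle\beta x_r\cdot\omega,[W]\rangle=\langle\beta(x_r\omega),[W]\rangle=\pm\langle x_r\omega,[Z_1]-[Z_2]\rangle=\pm\langle z\,\omega,[Z]\rangle\neq0 .\]

\emph{Step 4: the embedding.} Define $\psi:\pi_1Y\to\Lambda$ by the inclusion on $\pi_1W$, and by identifying $\pi_1Z_1$ with $A$ and $\pi_1Z_2$ with $v_2Av_2^{-1}$. These definitions agree on the edge groups. The universal cover $\widetilde Y$ is a tree of copies of $\widetilde W$, the pages, joined along copies of $\h^m$, the bindings. There is a $\psi$-equivariant map $\widetilde Y\to\h^{m+2}$ that is isometric on each page. The images of the $p$ pages at a binding differ by rotations through multiples of $2\pi/p$ about that binding.

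A geodesic of $\widetilde Y$ maps to a piecewise geodesic whose inner segments have length greater than $D$. Two adjacent pages together form a convex subset of $\h^{m+1}$, in which the geodesic is straight. So the two unit vectors leaving a break point have the form $t+se_1$ and $-t+se_2$. Here $t$ is tangent to the binding, $|t|^2+s^2=1$, and $e_1,e_2$ are the unit normals pointing into the two pages. Their inner product is
\[-|t|^2+s^2\langle e_1,e_2\rangle\leq\langle e_1,e_2\rangle\leq\cos(2\pi/p).\]
By the choice of $D$, the map $\widetilde Y\to\h^{m+2}$ is a quasi-isometric embedding. Thus $\psi$ has finite kernel, hence is injective, and $\Delta=\psi(\pi_1Y)$ is convex cocompact.
\end{proof}

Choose a prime $\ell\equiv1\pmod p$, and let $F=\F_\ell\rtimes C_p$, where $C_p\simeq\Z/p$ is the subgroup of order $p$ in $\F_\ell^\times$. A homomorphism $\phi:\Gamma^+\to F$ defines a class $x\in H^1(\Gamma^+,\F_p)$ by projection to $C_p$.

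\begin{theorem}\label{thm:manifolds}
For every $n\geq2p-1$ there are a torsion-free standard lattice $\Gamma^+\subset G_n$ and a surjection $\phi:\Gamma^+\to F$ such that, with $M^+=\Gamma^+\backslash\h^n$:
\begin{enumerate}
\item $(\beta x)^{p-1}\neq0$;
\item if $n\geq2p$, then $y(\beta x)^{p-1}\neq0$ for some $y\in H^1(M^+,\Z)$;
\item if $p=2$, then $M^+$ is spin.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $n=2p-1$, and apply Proposition \ref{prop:book} with $r=p-1$. The polynomial $(\sum t_j\beta x_j)^{p-1}$ has degree less than $p$ in each $t_j$. Its coefficient of $t_1\cdots t_{p-1}$ is $(p-1)!\,\beta x_1\cdots\beta x_{p-1}\neq0$. So $(\beta x)^{p-1}\neq0$ for some $\F_p$-linear combination $x$ of the $x_j$.

By Lemma \ref{lem:extend} we may assume that $\Lambda$ is torsion-free. The quasiconvex subgroup $\Delta$ has infinite index, because its cohomological dimension is less than $n$. By \cite{Ar}, there is a nontrivial $t\in\Lambda$ such that $\langle\Delta,t\rangle$ is quasiconvex and equal to the free product $\Delta*\langle t\rangle$. Map it onto $F$ by $x:\Delta\to C_p$ and $t\mapsto1\in\F_\ell$. Lemma \ref{lem:extend} extends this map to the required $\Gamma^+$. If $p=2$, then $M^+$ is an oriented $3$-manifold, so it is spin.

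Now suppose that a manifold $N$ of dimension $n-1$ has been constructed, and put $u=(\beta x)^{p-1}$. Choose $w\in H^*(N,\F_p)$ with $\langle wu,[N]\rangle\neq0$. Lemma \ref{lem:extend} gives a torsion-free standard lattice $\Gamma^+\supset\pi_1N$ in $G_n$ to which $\phi$ and $w$ extend. The immersion $N\to M^+$ has trivial normal bundle. So if $p=2$, the class $w_2(M^+)$ vanishes on $N$, and by Lemma \ref{lem:extend}(3) it vanishes after shrinking $\Gamma^+$. Let $y$ be the Poincar\'e dual of the image of $[N]$. Then
\[\langle ywu,[M^+]\rangle=\pm\langle wu,[N]\rangle\neq0,\]
which gives (1) and (2).
\end{proof}

\section{Failure of the Hecke relations}\label{sec:fail}

\subsection{The case of real hyperbolic lattices}

\begin{lemma}\label{lem:defect}
Let $\Gamma^+$ be a torsion-free lattice and $\phi:\Gamma^+\to F$ a surjection. Put $\Gamma=\phi^{-1}(C_p)$, and let $g\in\Gamma^+\setminus\Gamma$ and $h=g^{-1}$. On every $\cK^*(B)$, the difference between the two sides of \eqref{eq:hecke} is multiplication by $\rho-p$, where $\rho$ is the regular representation of $C_p$ pulled back to $\Gamma$.
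\end{lemma}

\begin{proof}
All the sets $S_f$ lie in $\Gamma^+/\Gamma=\F_\ell$. The group $\Gamma$ acts on this set through $C_p$, which acts freely away from $0$. For $f\in\Gamma^+\setminus\Gamma$ we get $\Gamma_f=\ker\phi$, and this acts trivially on $S_f$. The set $S_1=\Gamma g\Gamma/\Gamma$ is a free $C_p$-orbit. Now apply Proposition \ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
We have $n\geq2p-1+i$. Take $\Gamma^+$ from Theorem \ref{thm:manifolds} and $\Gamma$ from Lemma \ref{lem:defect}. The index $\ell$ is prime to $p$, so the classes in Theorem \ref{thm:manifolds} remain nonzero on $M$. They have degree at most $n-1$, so by the Gysin sequence they remain nonzero on $SM$.

Either $p$ is odd or $M$ is spin. By Proposition \ref{prop:dual}, the three groups in question are
\[K^i(M)_{(p)},\qquad K^i(M)_{(p)},\qquad K^{i+n-1}(SM)_{(p)},\]
compatibly with multiplication by $\rho-p$. An odd group occurs in this list only if $i=1$ or $n$ is even, and in both cases $n\geq2p$. So Lemma \ref{lem:rho} shows that $\rho-p$ acts nontrivially on all three.
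\end{proof}

\subsection{The case of Bianchi groups}

\begin{proof}[Proof of Theorem B(2)]
Chu and Groves \cite[Theorem 1.1]{CG} show that every finite abelian group is a direct factor of $H_1$ of some finite cover of a given finite volume hyperbolic $3$-manifold. So the Bianchi group has a torsion-free subgroup $\Gamma^+$ of finite index such that $H_1(\Gamma^+,\Z)$ has a direct factor $(\Z/2)^3$. The nonzero homomorphisms $x:\Gamma^+\to\Z/2$ that factor through it do not lift to $\Z/4$, so they satisfy $\beta x\neq0$. A torus has $\dim H^1(T^2,\F_2)=2$, so one such $x$ vanishes on a chosen cusp.

Let $\F_3(x)$ be $\F_3$ twisted by the sign character $x$. This local system is self-dual. By Poincar\'e--Lefschetz duality, the image of $H^1(\Gamma^+,\F_3(x))$ in the first cohomology of the boundary tori has half the dimension of the latter. The chosen cusp contributes to that cohomology, so $H^1(\Gamma^+,\F_3(x))\neq0$. A nonzero class gives a surjection $\Gamma^+\to\F_3\rtimes C_2$ lifting $x$. The proof of part (1) now applies with $p=2$, $\ell=3$ and $i=0$. The relation that fails is $T_g^2=T_g+2$.
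\end{proof}

\subsection{The case of congruence subgroups}

\begin{proof}[Proof of Theorem B(3)]
Take an imaginary quadratic field in which $p$ splits, and the special unitary group of the form $t_0\bar t_m+t_m\bar t_0+\sum_{0<j<m}t_j\bar t_j$. Its group of $\Q_p$-points is $SL_{m+1}(\Q_p)$. The unipotent radical $U$ of a rational parabolic subgroup becomes the group of matrices
\[\begin{pmatrix}1&a&c\\0&1_{m-1}&b\\0&0&1\end{pmatrix}.\]
Let $I$ be the Iwahori subgroup of integral matrices that are lower triangular modulo $p$. Let $P\supset I$ be the parahoric subgroup attached to the affine simple root with coordinate $c/p$. Then $P/I=\F_p\cup\{\infty\}$, and $I$ acts on $\F_p$ by affine maps. The group $I\cap U$ is given by $a,b,c\equiv0\pmod p$, and it acts by translation by $c/p$.

Let $\Gamma\subset\Gamma^+$ be neat congruence subgroups with levels $I$ and $P$ at $p$ and equal levels elsewhere. By strong approximation, $\Gamma^+$, $\Gamma$ and $N=\Gamma\cap U$ are dense in $P$, $I$ and $I\cap U$ respectively. Take $g=h\in\Gamma^+$ sending $\infty$ to $0$. Then $S_1=\F_p$ and $S_g=\F_p^\times$. The group $\Gamma_g$ acts on $S_g$ through a group of order prime to $p$, so a transfer argument gives $[S_g]=p-1$ in $K^0(M_g)_{(p)}$. By Propositions \ref{prop:product} and \ref{prop:dual},
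\[\big(T_g^2-(p-1)T_g-p\big)\cdot1=[S_1]-p\qquad\text{in }K^0(M)_{(p)}.\]

Restrict this class to $BN$. It becomes $\rho-p$ for the class $x=c/p\in H^1(N,\F_p)$. The group $N$ is a central extension of $\Z^{2m-2}$ by $\Z$. By density, the classes $a_j/p$ and $b_j/p$ form a basis of $H^1(\Z^{2m-2},\F_p)$. The multiplication rule $c''=c+c'+ab'$ shows that the extension class is divisible by $p$, so $H^*(\Z^{2m-2},\F_p)$ injects into $H^*(N,\F_p)$. The same rule shows that
\[\beta x=\pm\sum_{j=1}^{m-1}(a_j/p)\cup(b_j/p).\]
Since $p-1\leq m-1$ and $(p-1)!$ is a unit modulo $p$, we have $(\beta x)^{p-1}\neq0$. Lemma \ref{lem:rho} completes the proof.
\end{proof}

\subsection{The case of lattices with torsion}

\begin{proof}[Proof of Theorem B(4)]
Let $t\neq1$ be an element of finite order in $\Gamma$. The commensurator is dense in $G$. So the intersection of the groups $g\Gamma g^{-1}$, for $g\in C_G(\Gamma)$, is a discrete normal subgroup of $G$, and it is therefore trivial. Hence $t$ moves some coset $g\Gamma$.

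Put $h=g^{-1}$, and apply the difference of the two sides of \eqref{eq:hecke} to $\gamma\in\cK^0(\C)$. By Proposition \ref{prop:product} the result is
\[\sum_{\Gamma f\Gamma}\Ind_{\Gamma_f}^\Gamma\big([S_f]-|S_f|\big)\cdot\gamma .\]
Restrict this class to $\langle t\rangle$, where $\gamma=1$, and evaluate its character at $t$. We obtain $\sum(|S_f^{\,t}|-|S_f|)$, summed over the cosets $f\Gamma$ fixed by $t$. No term is positive. The term with $f=1$ is negative, because $g\Gamma\in S_1$. So the class has infinite order.
\end{proof}

\section{Hecke eigenvalues at small primes}\label{sec:eigen}

\begin{proof}[Proof of Theorem C]
Let $J$ be the ideal of noncommutative integer polynomials in the $T_g$ that vanish on $H^*(\Gamma,\Z)$. It contains the Hecke relations. We first show that $J^{2n+2}\cK=0$.

The Atiyah--Hirzebruch filtration of $\cK^*(\C)=K^*(M)$ is Hecke stable. It has $n+1$ quotients, which are subquotients of $H^*(\Gamma,\Z)$. So $J^{n+1}$ annihilates $\cK^*(\C)$.

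For $K^*(C_0(M))$, filter by the skeleta of a locally finite triangulation. The second page of the resulting spectral sequence is $H_*^{\mathrm{lf}}(M,\Z)\simeq H^{n-*}(\Gamma,\Z)$. The spectral sequence from that page on, and the filtration, do not depend on the triangulation. For a finite covering with the lifted triangulation, the two bimodules giving push-forward and transfer restrict to each skeleton. They therefore induce maps of spectral sequences, given on the first page by push-forward and transfer of chains. So the spectral sequence is Hecke equivariant, and $J^{n+1}$ annihilates $K^*(C_0(M))$. By \eqref{eq:gysin}, $J^{2n+2}$ annihilates $\cK^*(C(\partial X))$.

Now let $\lambda$ be a system of eigenvalues as in the statement, regarded as a homomorphism from the free ring on the given family to $\overline\F_p$. A polynomial in $J$ acts nilpotently on the eigenclass, so $\lambda$ vanishes on it. Hence $\lambda$ factors through the commutative ring $\mathbf T\subset\operatorname{End}H^*(\Gamma,\Z)$ generated by the family. The module $H^*(\Gamma,\Z)$ is faithful and finitely generated over $\mathbf T$. So $\lambda$ lies in the support of $H^*(\Gamma,\Z)\otimes\overline\F_p$ over the Artinian ring $\mathbf T\otimes\overline\F_p$. It therefore has an eigenvector in this module, which embeds in $H^*(\Gamma,\overline\F_p)$.
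\end{proof}

For $2p>n+1$, Theorem A gives the converse for $C^*_r(\Gamma)$ and $C_0(M)$. Our last result shows that the converse can fail at a small prime. It is the only place where we use isometries outside the connected group $G$.

\begin{proposition}\label{prop:smith}
There are a torsion-free cocompact arithmetic lattice $\Gamma$ acting on a product of real hyperbolic spaces, and an integral combination $T$ of Hecke operators given by permutations of the factors, with the following property. The operator $T$ has the eigenvalue $1$ on $H^*(\Gamma,\F_2)$, but it vanishes on $K^*(C^*_r(\Gamma))_{(2)}$.
\end{proposition}

\begin{proof}
By \cite{Ch} there is a closed orientable arithmetic hyperbolic $5$-manifold $M_0$ with $w_3\neq0$. Consider the Milnor operation $Q_1=Sq^3+Sq^2Sq^1$, which is a derivation of square zero. For $a\in H^2(M_0,\F_2)$, Wu's formula gives $Q_1a=w_2\,Sq^1a=w_3\,a$. So $Q_1\neq0$ on $V=H^*(M_0,\F_2)$, and its homology $W$ has dimension less than $v=\dim V$.

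Put $k=v(v+1)/2$ and $M=M_0^k$. Let $\chi$ be the character of the symmetric group on $k$ letters attached to the partition $(v,v-1,\dots,1)$, and put $T=\sum_\sigma\chi(\sigma)T_\sigma$. All hook lengths of this partition are odd. So $T$ is an odd multiple of a central idempotent $e$ with coefficients in $\Z_{(2)}$.

For an $\F_2$-vector space $U$, the module $U^{\otimes k}$ is the reduction of a permutation lattice. By Schur--Weyl duality, $eU^{\otimes k}\neq0$ if and only if $\dim U\geq v$. Thus $e$ is nonzero on $H^*(M,\F_2)=V^{\otimes k}$ and zero on $W^{\otimes k}$.

The first differential in the Atiyah--Hirzebruch spectral sequence for mod $2$ $K$-theory is $Q_1$. By the K\"unneth formula the next page is $W^{\otimes k}$, up to Bott periodicity. So $e$ annihilates $K^*(M;\Z/2)$, and by Nakayama's lemma it annihilates $K^*(M)_{(2)}$. Finally, $\gamma=1$ here, and the isomorphism $K^*(C^*_r(\Gamma))\simeq K^*(M)$ of Proposition \ref{prop:dual} commutes with all isometries normalizing $\Gamma$.
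\end{proof}

\end{document}
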